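\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Inat}{I^{\natural}}
\newcommand{\Hnat}{H^{\natural}}
\newcommand{\Pst}{P^{*}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eA}{\varepsilon_A}
\newcommand{\eB}{\varepsilon_B}
\numberwithin{equation}{section}

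\begin{document}

\title{Instanton and pillowcase homology of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Hedden, Herald and Kirk predicts that the reduced singular instanton homology of a knot is the Lagrangian Floer homology of two immersed curves in the pillowcase. We prove it, with its relative $\Z/4$ grading, for every torus knot. Among torus knots it was known only for $T(2,n)$, $T(3,n)$ and finitely many others. We also prove it for the twisted torus knots $T(p,q;2,m)$ with $q\equiv\pm2\pmod p$ and $m>0$. This family contains the pretzel knots and the twisted torus knots recently treated by Wuebben, and no hypothesis on chirality is needed. A law of sines shows that the curve of the torus-knot tangle is taut with respect to four arcs in the pillowcase, which determines all bigons, and the gradings follow from a Euclidean descent on $(p,q)$. On the instanton side, we show that the integral homology of all these knots is torsion free.
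\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The two homologies}
Kronheimer and Mrowka~\cite{KM} attach to a knot $K\subset S^3$ its reduced singular instanton homology $\Inat(K)$. Hedden, Herald and Kirk~\cite{HHK1,HHK2} proposed a symplectic model for it. Cut $(S^3,K)$ along a Conway sphere into a tangle $(Y,T)$ and a trivial tangle $(D,U)$. After a holonomy perturbation $\pi$, the traceless $\SU$ characters of $(Y,T)$ trace out a curve $L_1$ in the pillowcase, and the trivial tangle, with an earring, gives a figure-eight curve $L_0$. The Floer homology of this pair over $\F_2$ is the \emph{pillowcase homology} $\Hnat(Y,T,\pi)$. Their conjecture (Conjecture~\ref{conj}) is that for some decomposition it is defined and isomorphic to $\Inat(K;\F_2)$.

They proved this for two-bridge knots and tested it on a list of torus knots~\cite[\S\S7, 11]{HHK2}. Wuebben treated the knots $T(3,n)$ (see~\cite[\S1.6]{W1}). In~\cite{W2} he proved the conjecture for the pretzel knots $P(-2,3,n)$ with $n\ge7$ odd, and, under a hypothesis on chirality, for $T(3,n;2,m)$ with $n\equiv1,2\pmod 6$, $n\ge7$ and $m\ge1$. Here $T(p,q;2,m)$ is the positive torus knot $T(p,q)$ with $m$ positive full twists added on two adjacent strands, and $P(-2,3,5+2m)=T(3,5;2,m)$. All of Wuebben's examples are closures of three-strand braids. In this paper the number of strands is arbitrary.

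Throughout, $p,q\ge3$ are coprime. There are unique integers $p_1>p_2>0$ and $q_1>q_2>0$ with
\[
p=p_1+p_2,\qquad q=q_1+q_2,\qquad \eta:=p_1q_2-p_2q_1=\pm1 .
\]
Exchanging $p$ and $q$ changes the sign of $\eta$. Put
\[
\ell=p_1q_2+p_2q_1,\qquad p'=p_1-p_2,\qquad q'=q_1-q_2 .
\]
The number $\ell$ is odd, and $p'=1$ exactly when $q\equiv\pm2\pmod p$. Call a relatively $\Z/4$-graded group \emph{balanced} if three of its four graded ranks are equal and the fourth differs from them by one. Two balanced vector spaces of equal dimension are isomorphic as relatively graded spaces.

\subsection{The instanton side}
\begin{theorem}\label{thm:inat}
Let $K=T(p,q;2,m)$, where either $m=0$, or $m>0$ and $q\equiv\pm2\pmod p$. Then $\Inat(K;\Z)$ is free abelian of rank $\ell+2m$, and it is balanced.
\end{theorem}

For torus knots the rank over $\Q$ is due to Li and Ye~\cite[Cor.~1.8]{LiYe}, and the graded ranks over $\Q$ to Wuebben (see~\cite[\S3.4]{W2}). The conjecture needs coefficients in $\F_2$, so the absence of torsion is essential here. For the knots studied in~\cite{W2} the theorem is proved there.

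\subsection{The conjecture of Hedden, Herald and Kirk for torus knots}
We use the tangle $(Y,T)$ of~\cite[\S10]{HHK2} determined by $(p_2,q_2)$, with the two-parameter family of perturbations $\varepsilon=(\eA,\eB)$ considered there; see \S\ref{ss:tangle}. A small parameter $\varepsilon$ is \emph{generic} if it avoids the coordinate axes and, when $pq$ is odd, two further curves through the origin (Definition~\ref{def:generic}).

\begin{theorem}\label{thm:hhk}
Let $K=T(p,q)$. For every sufficiently small generic $\varepsilon$, and then every sufficiently small earring parameter:
\begin{enumerate}
\item $L_1$ is a restricted immersed $1$-manifold and forms an admissible pair with $L_0$;
\item the Floer complex has $1+|\sigma(K)|$ generators; exactly $\ell$ of them are corners of no bigon, and the others are matched in pairs by single bigons;
\item each circle of $L_1$ contributes the same rank to all four degrees of $\Hnat(Y,T,\pi)$, and the contribution of the arc is balanced;
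\item $\Hnat(Y,T,\pi)\cong\Inat(K;\F_2)$ as relatively $\Z/4$-graded vector spaces, however the gradings of the components of $L_1$ are aligned.
\end{enumerate}
\end{theorem}

The knots $T(2,n)$ are two-bridge, so the conjecture holds for every torus knot.

\begin{theorem}\label{thm:twisted}
Let $K=T(p,q;2,m)$ with $q\equiv\pm2\pmod p$ and $m>0$. Decompose $K$ by regluing the trivial tangle of Theorem~\ref{thm:hhk} with $m$ full twists. For every sufficiently small generic $\varepsilon$, and an earring curve transverse to $L_1$, conclusions \textup{(1)}, \textup{(3)} and \textup{(4)} of Theorem~\ref{thm:hhk} hold for $K$.
\end{theorem}

For $p=3$ the congruence is automatic. Thus Theorem~\ref{thm:twisted} covers every $T(3,n;2,m)$ with $n\ge4$ and $m>0$. This includes both families of~\cite{W2} and the classes $n\equiv4,5\pmod6$ left open in~\cite[\S6.2]{W2}.

\subsection{Outline of the arguments}
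\emph{Theorem~\ref{thm:inat}.} We apply Floer's exact triangle along the two exceptional fibers of the torus knot. This reduces $K$ to $\ell$ unknots and some copies of $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$, which contribute nothing. The resulting upper bound holds over every field and meets the lower bound from the Alexander polynomial.

\emph{Theorem~\ref{thm:hhk}.} The perturbed character variety lies in a plane curve $F_1(u)=F_2(v)$, where each $F_r$ is a quotient of two sines. Up to sign, the common value $F$ equals $\sin\gamma/\sin(\theta-\gamma)$ in the coordinates of the pillowcase. The poles and zeros of $F$ therefore give the sequence in which $L_1$ crosses four arcs that cut the pillowcase into two discs. This sequence never backtracks, and the bigons can be read from it. The graded ranks are governed by a sum of fourth roots of unity along each component. We evaluate it by induction, comparing the zeros of $F$ for $(p,q)$ with the poles of $F$ for $(p',q')$.

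\emph{Theorem~\ref{thm:twisted}.} As in~\cite{W2}, the twists act on $L_1$ by a shear. The congruence makes $F$ nowhere zero, so $L_1$ lies in an annulus on which the effect of the shear is easy to follow.

\subsection{Scope of claims}
The three theorems are unconditional and use no computer calculation. Gradings are relative, as in the conjecture. We do not address the absolute normalization that~\cite{W2} also verifies for its examples, and for $m>0$ we compute the homology but not the complex. As in the earlier work, the isomorphisms come from computing both sides.

\subsection{Organization}
Section~\ref{sec:background} fixes the setting. Sections~\ref{sec:inat}, \ref{sec:pillow} and~\ref{sec:twisted} prove the three theorems in order, and Section~\ref{sec:disc} discusses earlier work and open problems.

\section{Background}\label{sec:background}

We identify $\SU$ with the unit quaternions. References to~\cite{HHK2} follow arXiv:1501.00028v1. A $\Z/4$-graded space with Poincar\'e polynomial $\mathcal P(t)$ is balanced if and only if $|\mathcal P(-1)|=|\mathcal P(i)|=1$. Its four ranks are equal if and only if $\mathcal P(-1)=\mathcal P(i)=0$.

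\subsection{The pillowcase}
The pillowcase $P$ is the quotient of $(\R/2\pi\Z)^2$ by $\pm1$, and $\Pst$ is the complement of its four corners. The group of the four-punctured sphere is $\langle a,b,c,d\mid ba=cd\rangle$, and the point $(\gamma,\theta)\in P$ stands for its traceless character
\[
a\mapsto\mathbf i,\qquad b\mapsto e^{\gamma\mathbf k}\mathbf i,\qquad c\mapsto e^{\theta\mathbf k}\mathbf i,\qquad d\mapsto e^{\varphi\mathbf k}\mathbf i,\qquad\text{where }\varphi=\theta-\gamma
\]
\cite[Prop.~3.1]{HHK1}. Thus $\cos\gamma=-\operatorname{Re}(ba)$ and $\cos\varphi=\operatorname{Re}(b^{-1}c)$. From now on we use $(\gamma,\varphi)$ as coordinates. The four arcs
\[
\Delta_\pm=\{\cos\varphi=\pm1\},\qquad E_\pm=\{\cos\gamma=\pm1\}
\]
are the \emph{walls}. They cut $\Pst$ into two open discs, the \emph{faces} $P_\pm=\{\pm\sin\gamma\sin\varphi>0\}$. Let $o_\pm$ be the corner at which $\Delta_\pm$ meets $E_\pm$.

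\subsection{Restricted curves and the Floer complex}\label{ss:floer}
The earring curve $L_0$, with parameter $\epsilon>0$, is
\[
t\mapsto(\gamma,\varphi)=\bigl(t+\tfrac\pi2+\epsilon\sin t,\ -2\epsilon\sin t\bigr).
\]
It lies close to $\Delta_+$ and crosses the walls in the cyclic order $E_+,\Delta_+,E_-,\Delta_+$. When transversality requires it, $L_0$ is moved slightly within the family of~\cite[Def.~3.4]{HHK2}.

For an immersed path let $\mu$ be the signed number of counterclockwise passages of its tangent line through the direction $d\varphi=0$. Let $z\in H^1(\Pst;\Z/4)$ take the value $1$ on a counterclockwise loop about each corner. A \emph{restricted immersed $1$-manifold} consists of one arc and finitely many circles subject to three conditions~\cite[Defs.~2.1, 3.3, 3.6]{HHK2}. The arc is the image of an immersed arc in $\R^2$ that meets $(\pi\Z)^2$ exactly in its endpoints. All lifts to the universal cover of $\Pst$ are properly embedded lines. Each circle has $\mu+z\equiv0\pmod4$. The pair $(L_0,L_1)$ is \emph{admissible} if it is transverse and no essential loop of $L_1$ is freely homotopic in $\Pst$ to a loop of $L_0$.

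The Floer complex is spanned over $\F_2$ by the intersection points, and its differential counts immersed bigons in $\Pst$ with convex corners. It is a direct sum over the components of $L_1$, and each summand is relatively $\Z/4$-graded by a Maslov index. We use three facts from~\cite{HHK2}.
\begin{enumerate}
\item[(H1)] For small $\epsilon$, a transverse crossing $x$ of $L_1$ with $\Delta_+$ gives two generators $x^\pm$, with $\gr x^+-\gr x^-=1$. The generator $x^\pm$ lies on the branch of $L_0$ that approaches $o_+$ inside $P_\pm$. An end of $L_1$ at $o_+$ that is not tangent to $\Delta_+$ gives one generator $r_+$~\cite[\S5.1, Lemma~5.1]{HHK2}.
\item[(H2)] Let $\alpha$ be a path in $L_1$ from such a crossing $y$ to another one $x$, and close it along $\Delta_+$ to a loop $\bar\alpha$. Then $\gr x^+-\gr y^+\equiv\mu(\alpha)+z(\bar\alpha)\pmod 4$~\cite[\S5.2]{HHK2}.
\item[(H3)] The relatively graded homology of a component depends only on its homotopy class, taken rel endpoints for the arc~\cite[Thm.~4.1, Cor.~4.6]{HHK2}.
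\end{enumerate}

For a tangle $(Y,T)$, let $R_\pi(Y,T)$ be the perturbed traceless character variety and $L_1\colon R_\pi(Y,T)\to P$ the restriction map. For knots in $S^3$ the conjecture reads as follows.

\begin{conjecture}[{\cite[Introduction and Conj.~6.5]{HHK2}}]\label{conj}
Every knot $K$ has a decomposition $(Y,T)\cup(D,U)$, with $(D,U)$ trivial, and arbitrarily small perturbations $\pi$ for which $L_1$ is a restricted immersed $1$-manifold and $\Hnat(Y,T,\pi)\cong\Inat(K;\F_2)$ as relatively $\Z/4$-graded groups.
\end{conjecture}

\subsection{The tangle and the knots}\label{ss:tangle}
Order $p$ and $q$ so that $\eta=1$. On the standard Heegaard torus $H\subset S^3$ take oriented curves $C_1,C_2$ of types $(p_1,q_1)$ and $(p_2,q_2)$ that cross once. Let $D$ be a small ball about the crossing, $Y$ the complementary ball, and $T=Y\cap(C_1\cup C_2)$.

Since $H\setminus(C_1\cup C_2\cup D)$ is a disc, removing the cores of the two solid tori from $Y\setminus T$ leaves a space with group $\Z^2*\Z^2$. The factors are generated by the longitudes $A,B$ and the meridians $A_\mu,B_\mu$ of the cores. With suitable orientations, the two push-offs of $C_r$ are $\alpha_r$ and $\beta_r^{-1}$, where $\alpha_r=A^{p_r}A_\mu^{q_r}$ and $\beta_r=B^{q_r}B_\mu^{-p_r}$, and
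\begin{equation}\label{eq:words}
a=\alpha_1\beta_1,\qquad b=\beta_2^{-1}\alpha_2^{-1},\qquad c=\beta_2^{-1}a\beta_2,\qquad d=\beta_1^{-1}b\beta_1 .
\end{equation}
These are the words of~\cite[\S10]{HHK2} for the parameters $(r,s)=(q_2,-p_2)$ of that paper. The perturbation $\pi$ is supported near the two cores and uses the functions $\eA\sin$ and $\eB\sin$.

Filling $D$ with the oriented smoothing $U$ of the crossing imposes $b=c$ and gives $J_0=T(p,q)$. Let $J_n$ be obtained by adding $n$ positive half twists to $U$, so that $J_{2m}=T(p,q;2,m)$. The links $J_{\pm1}$ consist of $C_1$ and $C_2$ pushed to opposite sides of $H$. The other smoothing gives $J_\infty=T(p',q')$.

Passing to the mirror image reflects $L_1$ in $\Delta_+$ and dualizes $\Inat$. Neither operation affects the arguments below, so the theorems hold for both chiralities and both orientation conventions for $P$.

\section{The instanton side}\label{sec:inat}

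In this section $K=J_{2m}$, where either $m=0$, or $m>0$ and $\min(p',q')=1$. These are the knots of Theorem~\ref{thm:inat}.

\subsection{The Alexander polynomial}
The next lemma is a form of known formulas~\cite{LamLeung,Morton}. We prove it because the proof also fixes the direction of twisting.

\begin{lemma}\label{lem:alex}
The link $J_1$ is the filling that imposes $a=c$. The absolute values of the coefficients of the symmetrized polynomial $\Delta_K$ add up to $\ell+2m$, and its constant term is $\pm1$.
\end{lemma}

\begin{proof}
The two crossings impose $a=c$ and $b=d$, that is, $[A^{p_1},B^{q_2}]=1$ and $[A^{p_2},B^{q_1}]=1$. Write $[n]_x=1+x+\dots+x^{n-1}$. By Fox calculus, the two-variable Alexander polynomials of the two links are $[p_1]_A[q_2]_B$ and $[p_2]_A[q_1]_B$. Their linking numbers are positive, hence equal to $p_1q_2$ and $p_2q_1=p_1q_2-1$. So the first link is $J_1$.

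The cores link $C_1\cup C_2$ respectively $q$ and $p$ times. Put $\zeta=t^{1/2}-t^{-1/2}$ and $2g=(p-1)(q-1)$. In Conway's normalization $\Delta_{J_{\pm1}}=\zeta X_\pm$, where
\[
X_+=t^{-g}[p_1]_{t^q}[q_2]_{t^p},\qquad X_-=t^{1-g}[p_2]_{t^q}[q_1]_{t^p}
\]
are symmetric. Define $D_n$ by $D_0=0$, $D_1=1$ and $D_{n+1}=D_{n-1}+\zeta D_n$, so that $D_{2m+1}=\sum_{j=0}^{2m}(-1)^jt^{j-m}$. The skein relation gives
\begin{equation}\label{eq:skein}
\Delta_{J_n}=D_{n+1}X_+-D_{n-1}X_-,\qquad\text{in particular}\quad\Delta_{J_0}=X_+-X_- .
\end{equation}
Since $1\equiv p_1q+q_2p\pmod{pq}$, the $\ell$ exponents in $X_+$ and $X_-$ are distinct modulo $pq$. The constant term of $\Delta_{J_0}$ is odd, so the case $m=0$ follows.

Now let $\min(p',q')=1$. The polynomials $t^gX_+$ and $t^{g-1}X_-$ agree in degrees below $qp_2$. Moreover $2(qp_2-g)=p+q-1-qp'$, which is $p-1$ if $p'=1$ and $q-3$ if $q'=1$. So they agree in degrees below $g$. Let $Z$ be the part of $X_+$ of negative degree, let $e_\pm\in\{0,1\}$ be the constant term of $X_\pm$, and let a bar denote $t\mapsto t^{-1}$. By symmetry,
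\[
X_+=Z+\bar Z+e_+,\qquad X_-=tZ+t^{-1}\bar Z-e_- ,
\]
and setting $t=1$ gives $e_++e_-=1$. The part of $\Delta_{J_0}$ of negative degree is $Z_0=(1-t)Z+e_-$. We substitute in~\eqref{eq:skein} and use $D_{2m+1}-tD_{2m-1}=t^{-m}(1-t)$ and $D_{2m+1}+D_{2m-1}=t^m+t^{-m}$. The result is
\[
\Delta_K=t^{-m}Z_0+(e_+-e_-)D_{2m+1}+t^m\bar Z_0 .
\]
The three summands occupy disjoint ranges of degrees, and the lemma follows.
\end{proof}

\subsection{An upper bound over every field}
Let $T_0$ be a punctured torus. Form a closed manifold $M(K)$ by gluing $T_0\times S^1$ to the exterior of $K$, matching the circle factor with the meridian and $\partial T_0$ with the longitude. Let $T_w$ be the product of a nonseparating curve in $T_0$ with $S^1$, and let $w$ be dual to a curve in $T_0$ that meets $T_w$ once. We use the following results.
\begin{enumerate}
\item[(I1)] The relatively $\Z/8$-graded instanton homology $I^w(M(K);\Z)$ is $4$-periodic, and excision identifies one period with $\Inat(K;\Z)$, respecting relative gradings~\cite[\S5.4]{KM}.
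\item[(I2)] The generalized $2$-eigenspace $KHI(K)\subset I^w(M(K);\C)$ of the point class has the same $\Z/4$-graded dimensions as $\Inat(K;\C)$~\cite[Prop.~1.4, \S5.4]{KM}. A capped Seifert surface acts on it by an operator of degree $2$ modulo $4$. The generalized $2j$-eigenspace $KHI(K,j)$ of this operator has as Euler characteristic the coefficient of $t^j$ in $\Delta_K$, up to an overall sign~\cite{KMAlex,Lim}.
\item[(I3)] Consider three Dehn fillings of a $3$-manifold along slopes at pairwise distance one, and a bundle on one of them that is nontrivial over a torus disjoint from the filling. Then there are bundles on the other two, nontrivial over that torus, whose instanton homologies complete an exact triangle. This is Floer's triangle~\cite[Thm.~2.1]{Scaduto}.
\item[(I4)] The groups $\Inat$ of three links related by the unoriented skein relation form an exact triangle~\cite[\S6]{KM}.
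\end{enumerate}
Both triangles are proved on the level of integral chain complexes, so they hold over every field.

\begin{proposition}\label{prop:upper}
For every field $\F$ we have $\dim\Inat(K;\F)\le\ell+2m$.
\end{proposition}

\begin{proof}
Suppose first that $m=0$. Remove neighborhoods of the two cores from $M(K)$. Both boundary tori are parallel to $H$, and we record a slope on either by its intersection numbers with $C_1$ and $C_2$. Let $M(x,y)$ be the filling along slopes $x,y\in\Z^2$, so that $M(K)=M\bigl((p_1,p_2),(q_1,q_2)\bigr)$. Let $\delta(x,y)$ be the largest dimension of the instanton homology of $M(x,y)$ over $\F$, among bundles that are nontrivial on $T_w$.

By (I3), $\delta(x+x',y)\le\delta(x,y)+\delta(x',y)$ whenever $\det(x,x')=\pm1$, and similarly in $y$. Every primitive vector with positive entries is such a sum of two vectors with nonnegative entries. With $e_1,e_2$ the standard basis, induction gives
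\[
\delta\bigl((p_1,p_2),(q_1,q_2)\bigr)\le\sum_{r,s=1}^2p_rq_s\,\delta(e_r,e_s).
\]
The slopes $e_r$ meet $K$ once. So $M(e_r,e_s)$ is the union of $T_0\times S^1$ and a solid torus, namely the exterior of the unknot in $S^3$ if $r\ne s$, and of $S^1\times\{\mathrm{pt}\}$ in $S^1\times S^2$ if $r=s$.

If $r\ne s$, then $M(e_r,e_s)$ fibers over the circle with fiber $T_w$. The nontrivial bundle on $T_w$ has a single flat connection, which is nondegenerate with stabilizer $\pm1$. It extends in two ways, both nondegenerate, so $\delta(e_r,e_s)\le2$. If $r=s$, the circle factor bounds a disc in the solid torus, so $T_w$ is homologous to a sphere. The bundle is nontrivial on that sphere and has no flat connection, so $\delta(e_r,e_r)=0$. By (I1), $2\dim\Inat(J_0;\F)\le2\ell$.

If $\min(p',q')=1$, then $J_\infty$ is the unknot. By (I4), $\dim\Inat(J_{n+1};\F)\le\dim\Inat(J_n;\F)+1$, which gives the case $m>0$.
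\end{proof}

\subsection{Proof of Theorem~\ref{thm:inat}}
By (I2) and Lemma~\ref{lem:alex}, $\Inat(K;\Z)$ has rank at least $\ell+2m$. Proposition~\ref{prop:upper} and the universal coefficient theorem show that it is free of exactly this rank. Hence the dimension of each $KHI(K,j)$ is the absolute value of its Euler characteristic, and $\dim KHI(K,0)=1$.

Let $\mathcal P$ be the Poincar\'e polynomial of $KHI(K)$. Then $|\mathcal P(-1)|=|\Delta_K(1)|=1$. The automorphism $i^{\gr}$ anticommutes with an operator of degree $2$, so it exchanges $KHI(K,j)$ and $KHI(K,-j)$. Its trace $\mathcal P(i)$ is therefore its eigenvalue on $KHI(K,0)$, a fourth root of unity. So $\Inat(K)$ is balanced. \qed

\section{Pillowcase homology of the torus knots}\label{sec:pillow}

In this section $\varepsilon$ is small, in a sense depending on $(p,q)$, and $\eA\eB\ne0$. The equations are symmetric in $p$ and $q$, and we allow either sign of $\eta$. A dot denotes a derivative, and $\|x\|$ is the distance from $x$ to $\Z$.

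\subsection{The equations}
A perturbed representation sends $A,A_\mu$ to $e^{uQ_A},e^{\eA\sin u\,Q_A}$ and $B,B_\mu$ to $e^{vQ_B},e^{\eB\sin v\,Q_B}$. Here $u,v\in[0,\pi]$, and $Q_A,Q_B$ are imaginary unit quaternions with inner product $\tau$. If $0<u,v<\pi$, the triple $(u,v,\tau)$ is a complete invariant of the conjugacy class, and the representation is abelian exactly when $\tau=\pm1$. The images of $\alpha_r$ and $\beta_r$ are $e^{\Phi_rQ_A}$ and $e^{\Theta_rQ_B}$, where
\[
\Phi_r=p_ru+q_r\eA\sin u,\qquad\Theta_r=q_rv-p_r\eB\sin v\qquad(r=1,2).
\]
Put $\Phi_\pm=\Phi_1\pm\Phi_2$ and $\Theta_\pm=\Theta_1\pm\Theta_2$. All these functions are increasing. By~\eqref{eq:words}, the representation is traceless if and only if
\begin{equation}\label{eq:psi}
\Psi_r:=\cos\Phi_r\cos\Theta_r-\tau\sin\Phi_r\sin\Theta_r=0\qquad(r=1,2),
\end{equation}
and then
\begin{equation}\label{eq:cos}
\begin{aligned}
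\cos\varphi&=\cos\Phi_+\cos\Theta_+-\tau\sin\Phi_+\sin\Theta_+,\\
-\cos\gamma&=\cos\Phi_-\cos\Theta_--\tau\sin\Phi_-\sin\Theta_- .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:generic}
For $0<u<\pi$, at most one of $2\Phi_1,2\Phi_2,\Phi_+,\Phi_-$ lies in $\pi\Z$. The same holds for the functions $\Theta$ when $0<v<\pi$.
\end{lemma}

\begin{proof}
If two of them do, then $\Phi_1,\Phi_2\in\frac\pi2\Z$. But $p_1\Phi_2-p_2\Phi_1=\eta\eA\sin u$ is small and nonzero.
\end{proof}

In particular $\cos\Phi_1$ and $\cos\Phi_2$ have no common zero, nor do $\cos\Theta_1$ and $\cos\Theta_2$. So \eqref{eq:psi} has no solution over the boundary of the square $[0,\pi]^2$. Define analytic maps from $(0,\pi)$ to $\R\cup\{\infty\}$ and a plane curve by
\[
F_1(u)=\frac{\sin\Phi_-}{\sin\Phi_+},\qquad F_2(v)=-\frac{\sin\Theta_-}{\sin\Theta_+},\qquad W=\{F_1(u)=F_2(v)\}\subset(0,\pi)^2 ,
\]
and let $F$ be the common value on $W$. View~\eqref{eq:psi} as a linear system in $(1,\tau)$. Its determinant is $\frac12(\sin\Phi_+\sin\Theta_-+\sin\Phi_-\sin\Theta_+)$, and by Lemma~\ref{lem:generic} its matrix is never zero. So $\tau=\cot\Phi_r\cot\Theta_r$, for whichever $r$ makes this determinate, is an analytic map $W\to\R\cup\{\infty\}$, and
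\[
R:=R_\pi(Y,T)=\{|\tau|\le1\}\subset W .
\]

The poles of $F_1$ divide $(0,\pi)$ into two \emph{outer} intervals and $p-2$ \emph{inner} ones. Across each of them, $\Phi_1$, $2\Phi_2$ and $\Phi_-$ increase by less than $\pi$.

\begin{lemma}\label{lem:shape}
Every critical point of $F_1$ is a nondegenerate local minimum of $|F_1|$, with $0<|F_1|<1$. The outer intervals contain no zero and no critical point. An inner interval is of one of two kinds.
\begin{enumerate}
\item \emph{Monotone:} $F_1$ has one zero and no critical point, and $\sin2\Phi_2$ does not vanish.
\item \emph{Turning:} $F_1$ has one critical point and no zero, and $\sin2\Phi_2$ vanishes once. If the vanishing factor is $\sin\Phi_2$ then $F_1>0$, and if it is $\cos\Phi_2$ then $F_1<0$.
\end{enumerate}
The same holds for $F_2$ and $\Theta_2$, with the two signs in \textup{(2)} reversed.
\end{lemma}

\begin{proof}
Zeros and poles of $F_1$ are simple. At a critical point, $\dot\Phi_+\cot\Phi_+=\dot\Phi_-\cot\Phi_-=:\kappa$. By Lemma~\ref{lem:generic}, $\kappa\ne0$, so $\dot\Phi_+>\dot\Phi_-$ gives $|F_1|<1$. The second derivative of $\log|F_1|$ there is
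\[
\dot\Phi_+^2-\dot\Phi_-^2+\kappa\bigl(\ddot\Phi_-/\dot\Phi_--\ddot\Phi_+/\dot\Phi_+\bigr)=p^2-p'^2+O(\eA)+O(\kappa\,\eA\sin u).
\]
Fix a large constant $\Lambda$. If $|\kappa|\le\Lambda$, the last term is $O(\Lambda\eA)$. If $|\kappa|>\Lambda$, then $\Phi_\pm\equiv\dot\Phi_\pm/\kappa+O(\kappa^{-3})$ modulo $\pi$. We insert this in the identity $p'\Phi_+-p\Phi_-=2\eta\eA\sin u$ and use its derivative. The multiple of $\pi$ must vanish, because all other terms are small, and we find $\kappa\,\eA\sin u=\eA\cos u+O(\Lambda^{-2})$. In both cases the second derivative is positive for small $\eA$.

The function $\log|F_1|$ extends evenly across $0$ and $\pi$, with second derivative $(p^2-p'^2)/3+O(\eA)>0$ there. Since $|F_1|$ has no finite local maximum, the assertions on the number of critical points follow. At the pole $\Phi_+=j\pi$ we have $\sin\Phi_-=-(-1)^j\sin2\Phi_2$. So exactly one of $\sin\Phi_-$ and $\sin2\Phi_2$ changes sign across an inner interval. Finally, $F_1=1$ where $\sin\Phi_2=0$, and $F_1=-1$ where $\cos\Phi_2=0$.
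\end{proof}

\subsection{The perturbed variety}\label{ss:variety}
The lines $\Phi_+\in\pi\Z$ and $\Theta_+\in\pi\Z$ divide the square into $pq$ \emph{cells}. The curve $W$ meets these lines exactly at the \emph{poles} $(\Phi_+,\Theta_+)=(j\pi,k\pi)$, where $0<j<p$ and $0<k<q$. Similarly, the lines $\Phi_-\in\pi\Z$ and $\Theta_-\in\pi\Z$ bound $p'q'$ \emph{coarse cells}. The curve meets them exactly at the \emph{null points} $(\Phi_-,\Theta_-)=(j\pi,k\pi)$, where $0<j<p'$ and $0<k<q'$. We label both kinds of point by $(j,k)$.

At a pole, the tangent line of $W$ is $\sin2\Theta_2\,d\Phi_++\sin2\Phi_2\,d\Theta_+=0$. At a null point the same equation holds with $\Phi_-,\Theta_-$. So at both kinds of point $W$ is smooth and transverse to the two lines, and
\begin{equation}\label{eq:slope}
-\sgn(dv/du)=\sgn(\sin2\Phi_2\sin2\Theta_2)=\sgn\tau .
\end{equation}
There $|\tau|\le1$ means $\|\Phi_2/\pi\|+\|\Theta_2/\pi\|\ge\frac12$. Two positive fractions with coprime denominators cannot add up to $\frac12$. Hence, for small $\varepsilon$, we have $|\tau|\ne1$ at these points, and
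\begin{equation}\label{eq:unitary}
\begin{aligned}
\text{the pole $(j,k)$ lies in $R$}&\iff\|jp_2/p\|+\|kq_2/q\|>\tfrac12,\\
\text{the null point $(j,k)$ lies in $R$}&\iff\|jp_2/p'\|+\|kq_2/q'\|>\tfrac12 .
\end{aligned}
\end{equation}
A corner of a cell, or of a coarse cell, is \emph{active} if it lies in $R$ and $W$ enters that cell there. When $pq$ is odd, the cell containing $(\frac\pi2,\frac\pi2)$ is called \emph{central}.

\begin{lemma}\label{lem:four}
If a cell has four active corners, then $pq$ is odd and the cell is central.
\end{lemma}

\begin{proof}
Let $(j,k)$ be the lower left corner. Since $W$ enters at all four corners, both sides of the cell are turning intervals, on which $F_1$ and $F_2$ have the same sign. Put $x_n=\|np_2/p\|$ and $y_n=\|nq_2/q\|$. By Lemma~\ref{lem:shape}(2), the pair $(x_j+x_{j+1},\,y_k+y_{k+1})$ is $(p_2/p,\,1-q_2/q)$ or $(1-p_2/p,\,q_2/q)$. Therefore
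\[
2\min(x_j,x_{j+1})+2\min(y_k,y_{k+1})=1\pm\tfrac1{pq}-|x_j-x_{j+1}|-|y_k-y_{k+1}| .
\]
By~\eqref{eq:unitary} this exceeds $1$. The last two terms are multiples of $1/p$ and $1/q$, so both vanish. This forces $2j+1=p$ and $2k+1=q$.
\end{proof}

We next locate the abelian representations. For $\tau=\pm1$ we have $\Psi_r=\cos(\Phi_r\pm\Theta_r)$. The map $(u,v)\mapsto(\Phi_1+\Theta_1,\Phi_2+\Theta_2)$ is a small perturbation of a linear automorphism of $(\R/2\pi\Z)^2$, and $\Theta_r$ is odd in $v$. So $W$ has exactly two points with $|\tau|=1$, and $\tau$ is a local coordinate on $W$ at each. At $\varepsilon=0$ the solutions on the torus are $(u,v)\equiv(q\frac\pi2,p\frac\pi2)$ modulo $\pi$. Exchanging $p$ and $q$ if necessary, \emph{we assume for the rest of this section that $q$ is odd}. There are two cases.
\begin{itemize}
\item If $p$ is even, the two points are near $(\frac\pi2,0)$ and $(\frac\pi2,\pi)$.
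\item If $p$ is odd, both are near $(\frac\pi2,\frac\pi2)$, one with $\tau=1$ and one with $\tau=-1$.
\end{itemize}
In the second case both sides of the central cell are turning intervals. With $w=u-\frac\pi2$ we have $|F_1|=1+2(p_1w+q_1\eA)(p_2w+q_2\eA)$ to second order in $(w,\eA)$, and similarly for $F_2$. So the minima of $|F_1|$ and $|F_2|$ on these intervals are
\begin{equation}\label{eq:central}
1-\frac{\eA^2}{2p_1p_2}+O(\eA^3)\qquad\text{and}\qquad1-\frac{\eB^2}{2q_1q_2}+O(\eB^3).
\end{equation}

\begin{definition}\label{def:generic}
A small parameter $\varepsilon$ is \emph{generic} if $\eA\eB\ne0$ and, when $pq$ is odd, the two minima~\eqref{eq:central} are different.
\end{definition}

\begin{proposition}\label{prop:manifold}
For generic $\varepsilon$, the variety $R$ is a compact $1$-manifold whose two endpoints are the abelian representations.
\end{proposition}

\begin{proof}
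At a singular point of $W$ we have $\dot F_1=\dot F_2=0$. By Lemma~\ref{lem:shape}, its cell is a product of turning intervals, and $W$ joins the point to all four corners. The cell is not central, by genericity, so it contains no point with $|\tau|=1$. If the singular point were in $R$, all four corners would be active, contradicting Lemma~\ref{lem:four}.
\end{proof}

From now on $\varepsilon$ is generic. The critical points of $F$ on $R$ are the points where $\dot F_1=0$ or $\dot F_2=0$, and they are strict local minima of $|F|$. In particular every circle of $R$ contains a pole. The poles cut $R$ into arcs, which we call \emph{edges}; each lies in one cell. An \emph{end edge} contains an endpoint of $R$, and the other edges are \emph{inner}. An edge is \emph{odd} if $\tau$ has opposite signs at its two ends, and \emph{even} otherwise.

\begin{lemma}\label{lem:edges}
\begin{enumerate}
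\item On the interior of an edge, $F$ has at most one point that is a zero or a critical point. If it has a critical point with $\dot F_1=0$, then $F$ determines $v$ along the edge. The symmetric statement holds if $\dot F_2=0$.
\item An even inner edge contains one null point and lies in a product of monotone intervals. An odd inner edge contains no null point, and its ends are the ends of a side of its cell which is a turning interval. An end edge contains no null point.
\item Each odd edge contains exactly one point with $\tau=0$, and even edges contain none. There are exactly $\ell$ odd edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Between two such points $|F|$ would have a finite local maximum. If $\dot F_1=0$ somewhere on the edge, then $\dot F_2$ vanishes nowhere on it, so $v$ stays in an interval on which $F_2$ is injective.

(2) An inner edge has $F=\infty$ at both ends, so it contains a zero or a critical point of $F$. In the first case both intervals are monotone, and the edge is even by~\eqref{eq:slope}. In the second case, say with $\dot F_1=0$, the coordinate $v$ returns to its initial value by (1). Then $u$ runs across a turning interval, and the edge is odd by~\eqref{eq:slope}. The cell of an end edge is central or has an outer interval as a side, so $F$ has no zero in it.

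(3) By~\eqref{eq:psi} and Lemma~\ref{lem:generic}, a point with $\tau=0$ has one of two types:
\[
\text{(I)}\quad\cos\Phi_1=\cos\Theta_2=0,\qquad\qquad\text{(II)}\quad\cos\Phi_2=\cos\Theta_1=0 .
\]
There are $p_1q_2$ points of type I, all with $F=1$, and $p_2q_1$ of type II, all with $F=-1$. A cell contains at most one of each type. If it contains one of type I, its $v$-interval is turning with $F_2>0$, so it contains none of type II. At each of these points the Jacobian of $(\Psi_1,\Psi_2)$ in $(u,v)$ is diagonal or antidiagonal, and it is invertible by Lemma~\ref{lem:generic}. Hence $\tau$ changes sign there.
\end{proof}

A circle has an even number of odd edges. Since $\ell$ is odd, the arc has an odd number.

\subsection{The restriction map}
The key to the position of $L_1$ is that $F$ can be recovered from the image in the pillowcase.

\begin{lemma}[Law of sines]\label{lem:sines}
At the points of $R$ other than the poles, and for both choices $f=\pm F$,
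\begin{equation}\label{eq:addition}
(1+f)(f\cos\varphi-\cos\gamma)=(\cos\Phi_--f\cos\Phi_+)(\cos\Theta_--f\cos\Theta_+).
\end{equation}
The map $L_1$ sends the interior of $R$ into $\Pst$, and there
\begin{equation}\label{eq:sines}
\sin\gamma/\sin\varphi=\pm F,
\end{equation}
with a constant sign on each component.
\end{lemma}

\begin{proof}
We have $\sin\Phi_-=F\sin\Phi_+$ and $\sin\Theta_-=-F\sin\Theta_+$. Put $\rho=\tau\sin\Phi_+\sin\Theta_+$. Multiplying $\Psi_1=0$ by $4\cos\Phi_2\cos\Theta_2$ gives
\[
(\cos\Phi_++\cos\Phi_-)(\cos\Theta_++\cos\Theta_-)=(1-f^2)\rho .
\]
By~\eqref{eq:cos},
\[
f\cos\varphi-\cos\gamma=\cos\Phi_-\cos\Theta_-+f\cos\Phi_+\cos\Theta_+-f(1-f)\rho .
\]
Multiplying this by $1+f$ and eliminating $\rho$ gives~\eqref{eq:addition}. Next,
\begin{equation}\label{eq:conic}
\cos^2\Phi_--F^2\cos^2\Phi_+=1-F^2=\cos^2\Theta_--F^2\cos^2\Theta_+ .
\end{equation}
So the product of the two equations~\eqref{eq:addition} is $(1-F^2)(\cos^2\gamma-F^2\cos^2\varphi)=(1-F^2)^2$. Since $F$ has finite fibers, $\sin^2\gamma=F^2\sin^2\varphi$ holds on a dense set, and hence wherever $F$ is finite.

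If $|\tau|<1$, then~\eqref{eq:cos} shows that $\sin\varphi=0$ only at poles and $\sin\gamma=0$ only at null points. So $L_1$ avoids the corners on the interior of $R$, and it is analytic there. The sign in~\eqref{eq:sines} is constant by analyticity.
\end{proof}

\begin{proposition}\label{prop:image}
The map $L_1$ is an immersion, transverse to the walls and injective on the interior of each edge. At the endpoints its lift to $\R^2$ is a smooth immersion tangent to no wall. The edges are mapped as follows.
\begin{enumerate}
\item An odd edge runs inside one face, from $\Delta_+$ or $o_+$ to $\Delta_-$ or $o_-$.
\item An even inner edge meets the walls $\Delta_+,E_+,\Delta_+$, or the walls $\Delta_-,E_-,\Delta_-$, in this order.
\item An even end edge runs inside one face, from $o_+$ to $\Delta_+$ or from $o_-$ to $\Delta_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: immersion.} By~\eqref{eq:sines}, $L_1$ is an immersion wherever $F$ is regular, and it crosses the walls transversally, exactly at the poles and null points. Consider a critical point, say with $\dot F_1=0$. Along $R$ we have $dF=dv=0$ there, and $u$ is a local coordinate. For $f=F$ the right side of~\eqref{eq:addition} has derivative
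\[
(\dot\Phi_+-\dot\Phi_-)\sin\Phi_-\,(\cos\Theta_--F\cos\Theta_+).
\]
This is nonzero by~\eqref{eq:conic}, since $0<|F|<1$. So $dL_1\ne0$.

Near an endpoint put $\tau=\pm\cos\psi$. Then $u$ and $v$ are analytic in $\psi^2$, and
\[
\cos\varphi=\cos(\Phi_+\pm\Theta_+)\pm(1-\cos\psi)\sin\Phi_+\sin\Theta_+ .
\]
At $\psi=0$ we have $\Phi_+\pm\Theta_+\in\pi\Z$, so the first term is constant up to $O(\psi^4)$. The endpoint is not a pole, so $\sin^2\varphi$ vanishes to exactly second order. Thus $\varphi$ is analytic in $\psi$ with nonzero derivative. By~\eqref{eq:sines} the same is true of $\gamma$, because the endpoint is not a null point.

\emph{Step 2: injectivity.} Two interior points of an edge with the same image have the same value of $F$. By Lemma~\ref{lem:edges}(1) and symmetry, we may assume that they also have the same $v$, and that $F\ne0$. Suppose that $F^2\ne1$. By~\eqref{eq:addition} and~\eqref{eq:conic}, both numbers $\cos\Phi_-\pm F\cos\Phi_+$ agree at the two points. Hence so does $\cos\Phi_+$, which determines $u$ in a cell.

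Suppose that $F=\pm1$ and the points are distinct. The equation $F_1=1$ means $\cos\Phi_1\sin\Phi_2=0$, and $F_1=-1$ means $\sin\Phi_1\cos\Phi_2=0$. Each factor vanishes at most once in the interval. So some $\sin\Phi_r$ vanishes at one of the points, while $\sin\Phi_1\sin\Phi_2\ne0$ at the other, by Lemma~\ref{lem:generic}. At the first point $\Psi_r=0$ gives $\cos\Theta_r=0$, so $\sin\Theta_1\sin\Theta_2\ne0$. Now~\eqref{eq:addition} with $f=1$ reads
\[
\cos\varphi-\cos\gamma=2\sin\Phi_1\sin\Phi_2\sin\Theta_1\sin\Theta_2 .
\]
This vanishes at exactly one of the two points, a contradiction.

\emph{Step 3: the walls.} On $W$ the nonzero vector $(\sin\Phi_+,\sin\Phi_-)$ is a positive multiple of $s\,(-\sin\Theta_+,\sin\Theta_-)$, for a locally constant sign $s$. At a pole, $\sin\Phi_-\sin\Theta_-=\cos\varphi\,\sin2\Phi_2\sin2\Theta_2$. At a null point, $-\sin\Phi_+\sin\Theta_+=\cos\gamma\,\sin2\Phi_2\sin2\Theta_2$. At an endpoint, $\Phi_++\tau\Theta_+$ and $\Phi_-+\tau\Theta_-$ are multiples of $\pi$ of opposite parity, which gives $\cos\gamma=\cos\varphi$ and $\sin\Phi_+=-\tau\cos\varphi\,\sin\Theta_+$. With~\eqref{eq:slope}, these identities give
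\begin{equation}\label{eq:walls}
\begin{aligned}
\cos\varphi&=s\sgn\tau&&\text{at poles and endpoints},\\
\cos\gamma&=s\sgn\tau&&\text{at null points and endpoints}.
\end{aligned}
\end{equation}
Statements (1)--(3) now follow from Lemma~\ref{lem:edges}.
\end{proof}

\subsection{Generators and bigons}
The universal cover of $\Pst$ is tiled by lifts of the two faces, and the dual graph of the tiling is a tree. By Proposition~\ref{prop:image}, $L_1$ never crosses the same wall twice in succession. So a lift of a component visits each tile at most once. It is injective within each tile, and is therefore a properly embedded line.

Take the earring parameter small. By (H1), each pole $x$ on $\Delta_+$ gives two generators. We assign $x^\pm$ to the edge that leaves $x$ into the face $P_\pm$. The arc has an odd number of odd edges, so exactly one of its endpoints maps to $o_+$, and we assign $r_+$ to the edge that ends there. Then each odd edge carries one generator, and each even edge carries two or none.

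\begin{proposition}\label{prop:bigons}
The two generators of an even edge are the corners of exactly one bigon, and there are no other bigons. Hence the generators of the odd edges form a basis of the homology.
\end{proposition}

\begin{proof}
Fix a lift $\tilde L$ of a component of $L_1$. We claim that two generators on $\tilde L$ lie on the same lift of $L_0$ if and only if they belong to the same edge of $\tilde L$.

The curve $L_0$ misses $\Delta_-$, so we need only consider a stretch of $\tilde L$ that crosses no lift of $\Delta_-$. If the stretch carries a generator, the only walls it crosses are $\Delta_+$ and $E_+$. So it lies in the fan of tiles around one ideal vertex $\tilde o$ over $o_+$. Each tile of the fan contains one arc of the preimage of $L_0$ that runs from $\Delta_+$ to $E_+$. After following such an arc across $\Delta_+$, the curve $L_0$ crosses $E_-$ and leaves the fan for good. So the arcs in two different tiles belong to the same lift of $L_0$ exactly when the tiles share a lift of $E_+$.

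By (H1), the generator at an end of an edge lies on the lift of $L_0$ determined by the tile that contains this end. Since $\tilde L$ visits each tile once, two such ends lie in one tile, or in two tiles sharing a lift of $E_+$, exactly when they are the ends of one even edge. This proves the claim.

The corners of a lifted bigon lie on one lift of each curve, so they belong to an even edge. Conversely, two properly embedded lines that meet transversally in exactly two points bound exactly one disc. Its corners are convex, since otherwise one of the lines would enter the disc and be unable to leave it.
\end{proof}

\subsection{Gradings}
Orient a component $\Gamma$ of $R$. Let $\lambda$ be a function on its poles and endpoints that increases by $1$ along each odd edge and by $2$ along each even edge. Write $\lambda(e)$ for its value at the terminal point of the edge $e$. We first show that $\lambda$ is well defined modulo $4$ on a circle.

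When $p$ is odd it is convenient to remove the endpoints. By genericity, $W$ meets the central cell in two disjoint arcs. They join the corners horizontally or vertically, according to which of the minima~\eqref{eq:central} is larger. By~\eqref{eq:unitary}, either all four corners lie in $R$ or none does. So both endpoints of $R$ lie on the same one of these arcs.
\begin{itemize}
\item If no corner lies in $R$, the arc component of $R$ is a single odd edge. Let $\bar R$ be $R$ with this component deleted.
\item Otherwise let $\bar R$ be $R$ with the gap between its endpoints filled in. The two end edges merge into one inner edge, which is odd by the proof of Lemma~\ref{lem:edges}(2). Both end edges were even: $\tau$ has opposite signs at the two endpoints, so otherwise each would contain a point with $\tau=0$, and a cell has at most one such point.
\end{itemize}
When $p$ is even put $\bar R=R$. In all cases define
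\[
h=\sgn(\sin\Phi_2\cos\Theta_2).
\]

\begin{lemma}\label{lem:sign}
On a component of $\bar R$, the sign $h$ is constant along each even edge. Of any two successive odd edges, exactly one has opposite values of $h$ at its ends. On a circle, the number of odd edges is a positive multiple of $4$ and the number of even edges is even.
\end{lemma}

\begin{proof}
The function $F$ changes sign at each pole and at each null point. Between successive odd edges there is one more pole than there are null points, so the sign of $F$ alternates from one odd edge to the next.

We claim that $h$ changes exactly across the odd edges with $F>0$. For inner edges this follows from Lemmas~\ref{lem:shape} and~\ref{lem:edges}(2). End edges of $\bar R$ occur only for even $p$, and then $p_2$ is odd. So $\sin\Phi_2\cos\Theta_2$ has no zero on the cells next to $(\frac\pi2,0)$ and $(\frac\pi2,\pi)$. Hence $h$ is constant on an end edge. If that edge is odd, its point with $\tau=0$ has type II, so $F<0$. This proves the claim.

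It follows that the number of odd edges of a circle is divisible by $4$. It is not zero, because $du\ne0$ along even inner edges. The even edges correspond to the sign changes of $\sin\Phi_-$, so their number is even.
\end{proof}

\begin{proposition}\label{prop:degrees}
Every circle of $L_1$ satisfies $\mu+z\equiv0\pmod4$. For one of the two orientations of a component $\Gamma$, and up to a common shift, the generator of an odd edge $e$ of $\Gamma$ has degree $\lambda(e)$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the part of $\Gamma$ between two successive crossings of $\Delta_+$. Its pieces are embedded in the faces, so the sequence of walls determines it up to a regular homotopy through paths transverse to the walls. There are two possibilities.

If $\alpha$ is an even edge, it is modeled in $\R^2$ by a half circle about a lattice point. Then $\mu(\alpha)=z(\bar\alpha)=\pm1$, and the sum is $2$ modulo $4$. Otherwise $\alpha$ consists of an odd edge, $n\ge0$ even edges, and an odd edge. It is modeled by two vertical segments joined by $n$ half circles about a lattice point over $o_-$. Then $\mu(\alpha)=\pm n$ and $z(\bar\alpha)=2\pm n$ with the same sign, and the sum is $2+2n$ modulo $4$.

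In both cases $\mu(\alpha)+z(\bar\alpha)$ is congruent to the increment of $\lambda$. Summing around a circle and using Lemma~\ref{lem:sign} gives the first assertion.

In both cases $\alpha$ crosses an odd number of walls in its interior. So $\Gamma$ always crosses $\Delta_+$ in the same direction, and we orient it to pass from $P_-$ to $P_+$ there. By (H1) and (H2) we can normalize the grading so that $\gr x^-=\lambda(x)$ and $\gr x^+=\lambda(x)+1$ at every crossing $x$. An odd edge that ends at $x$ carries $x^-$, and one that starts at $x$ carries $x^+$. Either way its generator has degree $\lambda(e)$.

If the edge at $o_+$ is odd, slide its end a short way along $\Delta_+$ and prolong it across $\Delta_+$. This moves $r_+$ through transverse intersections, so relative degrees do not change, and it reduces this edge to the case already treated.
\end{proof}

Put
\[
\Sigma(\Gamma)=\sum_{e\text{ odd}}i^{\lambda(e)} .
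\]
Its absolute value depends neither on the orientation nor on the normalization of $\lambda$.

\begin{proposition}\label{prop:descent}
Every circle of $R$ has $\Sigma=0$, and the arc has $|\Sigma|=1$.
\end{proposition}

\begin{proof}
For odd $p$, the sum for the arc of $R$ is either a single term or the sum for a circle of $\bar R$ with one term removed. So it suffices to prove the statement for the components of $\bar R$. We use induction on $p+q$.

On a component without null points the odd edges are adjacent, so $\Sigma$ is a sum of consecutive powers of $i$. Their number is a multiple of $4$ for a circle and is odd for the arc, so the statement holds. If $p'=1$ or $q'=1$ there are no null points at all. Assume then that $p'\ge2$ and $q'\ge3$; note that $q'$ is odd. The null points cut the components that contain them into arcs, which we call \emph{segments}. If $p$ is even, the arc runs from the bottom row of coarse cells to the top row, so it is one of these components. We label its endpoints $(p'/2,0)$ and $(p'/2,q')$.

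\emph{Step 1: the segments are the edges of a smaller curve.} Suppose that $p'\ge3$. Let $\bar R'$ be the curve of the coprime pair $(p',q')$, for a generic parameter $\varepsilon'$ to be chosen. We mark its data with primes and label its endpoints in the same way. Since $p'q_2-q'p_2=\eta$, there is an integer $n$ with
\begin{equation}\label{eq:descent}
(p_2,q_2)=\pm(p_2',q_2')+n\,(p',q').
\end{equation}
Match the null points and coarse cells of $\bar R$ with the poles and cells of $\bar R'$ that have the same labels.

By~\eqref{eq:unitary} and~\eqref{eq:descent}, a null point lies in $R$ exactly when the matching pole lies in $R'$. At $\varepsilon=\varepsilon'=0$ the product $\sin2\Phi_2\sin2\Theta_2$ takes the same value at the two points, and this value is nonzero unless $2j=p'$. In the column $2j=p'$, the identity $p'\Phi_2'-p_2'\Phi_+'=\eta'\eA'\sin u$ shows that $\sin2\Phi_2'$ changes sign with $\eA'$. By~\eqref{eq:slope}, we can therefore choose the sign of $\eA'$ so that the slopes have the same sign at all matching points. Then matching cells have the same active corners.

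A segment lies in one coarse cell, and its ends are active corners or endpoints. A cell without an endpoint has an even number of active corners. A cell with an endpoint lies in the top or bottom row, so it has exactly one. The same holds for the edges of $\bar R'$. Thus in a cell with at most two active corners the connections are forced, and they agree for the two curves. By Lemma~\ref{lem:four}, four active corners occur only in the central cell of $\bar R'$, with $p'$ odd. In the matching coarse cell the two segments are disjoint, so they pair the corners horizontally or vertically. By~\eqref{eq:central}, a suitable ratio $|\eA'/\eB'|$ produces the same pairing in $\bar R'$. So the segments of $\bar R$ correspond to the edges of $\bar R'$, with the same labels at their ends.

If $p'=2$, each horizontal line of the coarse grid meets $W$ once. So the arc passes through all the null points $(1,k)$ in order. In this case let $\bar R'$ be the abstract path with vertices $(1,k)$, $0\le k\le q'$, and declare all its edges odd. It has $|\Sigma|=1$, and~\eqref{eq:descent} holds with $(p_2',q_2')=(1,\frac{q'-1}2)$. Put $h'(1,k)=\sgn\cos(kq_2'\pi/q')=(-1)^{\lfloor k/2\rfloor}$. This sign changes on every second edge, as in Lemma~\ref{lem:sign}.

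\emph{Step 2: the lengths of the segments modulo $4$.} For an edge $e'$ of $\bar R'$, let $N(e')$ be the number of odd edges in the corresponding segment. At a null point or endpoint labeled $(j,k)$ we have $\cos\gamma=-(-1)^{j+k}$, while $\cos\varphi=(-1)^{j+k}$ at the matching point of $\bar R'$. By~\eqref{eq:walls}, $N(e')$ is odd exactly when $j+k$ changes parity along $e'$, that is, when $e'$ is odd.

The number $\sin(jp_2\pi/p')\cos(kq_2\pi/q')$ is nonzero, since $\gcd(p_2,p')=1$ and $q'$ is odd. So its sign is the value of $h$ at the point labeled $(j,k)$, and~\eqref{eq:descent} gives
\[
h=\pm(-1)^{n(j+k)}h',
\]
with a fixed sign. We now apply Lemma~\ref{lem:sign} to both curves. If $e'$ is even, then $h$ has the same value at both ends of the segment. It changes $N(e')/2$ times in between, so $N(e')\equiv0\pmod4$. If $e_1',e_2'$ are successive odd edges, then $h$ has opposite values at the start of the first segment and at the end of the second. So $N(e_1')+N(e_2')\equiv2\pmod4$, that is, $N(e_1')\equiv N(e_2')$. Hence each component $\Gamma'$ of $\bar R'$ has a sign $\nu=\pm1$ with $N(e')\equiv\nu\pmod4$ for all its odd edges.

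\emph{Step 3: the sums.} Let $\Gamma$ correspond to $\Gamma'$. The odd edges of a segment form an unbroken run, possibly empty, and one even edge separates each run from the next. So from the start of one run to the start of the next, $\lambda$ increases by $N(e')+2$. Modulo $4$ this is $-\nu$ times the increment of $\lambda'$ along $e'$.

A run starting at the value $\lambda_0$ contributes $i^{\lambda_0}(i+\dots+i^{N(e')})$ to $\Sigma(\Gamma)$. The bracket is $0$ for even $e'$, and for odd $e'$ it is a power of $i$ depending only on $\nu$. So $\Sigma(\Gamma)$ is a power of $i$ times $\Sigma(\Gamma')$ or its complex conjugate. This completes the induction.
\end{proof}

\begin{remark}
For $T(4,5)$ we have $\ell=7$, and \eqref{eq:unitary} gives eight poles in $R$. For one sign of $\eA$, the poles $(2,2),(2,3),(3,3),(3,2)$ lie on a circle with four odd edges. The arc passes through $(2,1),(1,2),(1,3),(2,4)$, and its five edges are alternately odd and even. So there are nine generators and one bigon. On the odd edges of the arc $\lambda$ takes the values $1,4,7$, and the graded ranks of the homology are $(2,2,1,2)$.
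\end{remark}

\subsection{Proof of Theorem~\ref{thm:hhk}}
(1) We have seen that all lifts of $L_1$ are properly embedded lines. With Propositions~\ref{prop:manifold}, \ref{prop:image} and~\ref{prop:degrees}, this shows that $L_1$ is restricted. It is transverse to $\Delta_+$, and hence to $L_0$. By Lemma~\ref{lem:sign} every circle has an odd edge, so its cyclically reduced sequence of walls contains $\Delta_-$. The sequence of $L_0$ does not, so the pair is admissible.

(2) By~\eqref{eq:unitary}, the poles of $R$ with $j+k$ even correspond to the irreducible traceless characters of $K$. There are $|\sigma(K)|/2$ of these~\cite[\S5.1, Thm.~11.1]{HHK1}, which gives the number of generators. The rest is Lemma~\ref{lem:edges}(3) and Proposition~\ref{prop:bigons}.

(3) By Propositions~\ref{prop:bigons} and~\ref{prop:degrees}, the homology of a component has Poincar\'e polynomial $\mathcal P(t)=\sum_{e\text{ odd}}t^{\lambda(e)}$. The exponents alternate in parity, so $\mathcal P(-1)$ is $0$ for a circle and $\pm1$ for the arc. Proposition~\ref{prop:descent} gives $|\mathcal P(i)|$.

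(4) By (2) and (3), $\Hnat(Y,T,\pi)$ is balanced of dimension $\ell$, for any alignment of the gradings. So is $\Inat(K;\F_2)$, by Theorem~\ref{thm:inat}. \qed

\section{Twisted torus knots}\label{sec:twisted}

We return to the ordering with $\eta=1$ and assume that $\min(p',q')=1$. In this section $L_1$ is the curve of the torus knot.

\subsection{The twists act by a shear}
A half twist of the two strands of $U$ acts on the pillowcase by $(\gamma,\varphi)\mapsto(\gamma,\varphi\pm\gamma)$~\cite[(28)]{HHK2}. The filling $J_0$ corresponds to the line $\varphi=0$. By Lemma~\ref{lem:alex}, the filling $J_1$ imposes $a=c$, so it corresponds to $\varphi+\gamma=0$. This fixes the sign, and the curve of the decomposition of $J_{2m}$ is
\[
S_m\circ L_1,\qquad\text{where }S_m(\gamma,\varphi)=(\gamma,\varphi+2m\gamma).
\]

There are no null points, so the interior of $L_1$ lies in the annulus $\{0<\gamma<\pi\}$, and every inner edge is odd. Let $N$ be the number of odd edges of the arc.

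\begin{lemma}\label{lem:slope}
The lift of the arc to the strip $0\le\gamma\le\pi$ that starts at $(0,0)$ ends at $(\pi,N\pi)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:image}, the odd edges of the lift traverse $N$ successive bands between the lines $\varphi\in\pi\Z$, all in the same direction. So it ends at $(\pi,\pm N\pi)$, with the sign $+$ if the first odd edge lies in $P_+$.

At a point of type I we have $\beta_2\mapsto\pm Q_B$ and $a\mapsto\pm Q_Ae^{\Theta_1Q_B}$, with $Q_A$ orthogonal to $Q_B$. These two quaternions anticommute, so $c$ maps to the negative of the image of $a$. Hence $\varphi=\pi-\gamma$, and the point lies in $P_+$. In the same way, at a point of type II the images of $d$ and $b$ are opposite. Hence $\varphi=\gamma+\pi$, and the point lies in $P_-$.

Thus $p_1q_2$ odd edges lie in $P_+$ and $p_2q_1=p_1q_2-1$ lie in $P_-$. Along each component the odd edges alternate between the faces, so the surplus edge belongs to the arc. Therefore its first odd edge lies in $P_+$.
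\end{proof}

\subsection{Proof of Theorem~\ref{thm:twisted}}
The shear is linear on $\R^2$ and is a diffeomorphism of $\Pst$. So the sheared arc is restricted, and all lifts remain properly embedded. On the annulus, $S_m$ is isotopic to the identity through the maps $S_{tm}$, $0\le t\le1$. So each circle keeps its regular homotopy class. The circles therefore remain restricted and the pair remains admissible. By (H3) and Theorem~\ref{thm:hhk}, each circle contributes equally to the four degrees, and their total rank is $\ell-N$.

By Lemma~\ref{lem:slope}, the sheared arc is homotopic rel endpoints, within the strip, to the straight segment from $(0,0)$ to $(\pi,(N+2m)\pi)$. The walls $\Delta_\pm$ cut this segment into $N+2m$ pieces, each mapped like an odd edge. The proofs of Propositions~\ref{prop:bigons} and~\ref{prop:degrees} show that it carries $N+2m$ generators in consecutive degrees and no bigon. Since $N+2m$ is odd, (H3) shows that the contribution of the arc is balanced.

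So the pillowcase homology is balanced of dimension $\ell+2m$. By Theorem~\ref{thm:inat}, so is $\Inat(K;\F_2)$. \qed

\section{Discussion}\label{sec:disc}

\subsection{Relation to earlier work}
The tangle, the perturbations and the equations~\eqref{eq:psi} are due to Hedden, Herald and Kirk. They also showed that suitable perturbations make the variety a $1$-manifold, and they drew its image by computer in examples~\cite[\S\S10--11]{HHK2}. The elimination of $\tau$, which turns the unperturbed variety into part of a plane curve, goes back to~\cite{HHK1,FKP}. What we add is the law of sines, the resulting description of $L_1$ for all $(p,q)$, and the descent in Proposition~\ref{prop:descent}. The pattern formed by $W$ in its cells resembles the Truchet tilings of corner percolation, and the descent is in the spirit of Hooper's renormalization of those tilings~\cite{Hooper}. We use none of his results.

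The idea of reaching twisted torus knots by shearing the curve of a torus knot is Wuebben's~\cite{W2}. For $T(3,5)$, equating the two values~\eqref{eq:central} gives $\eB^2=3\eA^2$ to leading order, which agrees with the boundary between his two resolutions. Induction along Farey triangles, as in Proposition~\ref{prop:upper}, is a standard use of Floer's exact triangle.

The choice of decomposition matters. Other decompositions of $T(4,5)$ and $T(3,5)$ give the wrong rank in the absence of bounding cochains~\cite{CHKK,Smith}. Theorem~\ref{thm:hhk} shows that every torus knot has a decomposition for which the answer is correct without them.

\subsection{Open problems}
\emph{Chain level.} Each bigon of Proposition~\ref{prop:bigons} joins a generator $x^-$ to a generator $y^+$, or involves $r_+$. These look like the components $v$ and $\delta_1$ of the S-complex of Daemi and Scaduto~\cite{DS}. We have not shown that they agree with those components.

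\emph{Other twists.} Section~\ref{sec:pillow} determines the homotopy class of $L_1$, and hence the pillowcase homology of every $T(p,q;2,m)$ for this decomposition. When $m<0$ or $\min(p',q')>1$, the bounds used in Section~\ref{sec:inat} need not meet. We make no claim about the conjecture for those twisted knots.

\end{document}
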